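\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lr}{\ell_R}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mov}{\textsc{Mov}}
\newcommand{\fix}{\textsc{Fix}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Affine reflection length, one reflection at a time]
  {Affine reflection length,\\ one reflection at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Lewis, McCammond, Petersen and Schwer found a formula for the
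  reflection length of an element of an affine Coxeter group.  We
  reprove it by a single induction that uses neither Carter's lemma
  nor Hurwitz moves.  Their translation-elliptic factorization theorem
  then follows from a suitable choice of simple roots.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{reflection length} $\lr(w)$ of an element $w$ of a Coxeter
group is the least number of reflections with product $w$.  In the
spherical and affine cases it can be read off from the
\emph{move-set} $\mov(w)$, which consists of the displacements
$w(x)-x$.  Write $\dim(w)$ for the least number of roots whose span
contains $\mov(w)$.  Carter's lemma \cite[Lemma~2]{Carter72} says that
$\lr(w)=\dim(w)$ in a spherical group.  The affine case was settled by
Lewis, McCammond, Petersen and Schwer \cite{LMPS19}, and this note
gives shorter proofs of their two main theorems.

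\begin{mainthm}[Formula]\label{main:dim}
  Suppose that $w$ lies in an affine Coxeter group $W$ and has linear
  part $p(w)$.  Put $e(w)=\dim(p(w))$ and $d(w)=\dim(w)-\dim(p(w))$.
  Then
  \[
    \lr(w)=2\dim(w)-\dim(p(w))=2d(w)+e(w).
  \]
\end{mainthm}

The two summands are themselves reflection lengths.  Recall that an
isometry is \emph{elliptic} if it has a fixed point.

\begin{mainthm}[Factorization]\label{main:fact}
  In the same setting, $W$ contains a translation $t_\mu$ of
  reflection length $2d(w)$ and an elliptic element $u$ of reflection
  length $e(w)$ with $w=t_\mu u$.
\end{mainthm}

The proof of Theorem~\ref{main:dim} in \cite{LMPS19} depends on the
elliptic case, which is imported from \cite{Carter72} and
\cite{BM15}.  Its lower bound comes from rearranging a factorization
by Hurwitz moves, so as to split off an elliptic factor.  The proof of
Theorem~\ref{main:fact} depends on a result of Lewis and Reiner about
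the Hurwitz orbits of non-reduced factorizations
\cite[Corollary~1.4]{LR16}.  That result was first proved case by
case, and later uniformly by Wegener and Yahiatene
\cite[Theorem~1.1]{WY21}.

We need none of these tools.  The idea is to replace the number of
roots whose span \emph{contains} $\mov(w)$ by the number of roots
whose span \emph{meets} it.  Call the least such number $\delta(w)$,
and let $\eps(w)$ be the ordinary dimension of the affine subspace
$\mov(w)$.  If $r$ is a reflection, then one of $\mov(w)$ and
$\mov(rw)$ is obtained from the other by adding a root line.  This
raises $\eps$ by $1$ and lowers $\delta$ by $0$ or $1$, so it changes
$2\delta+\eps$ by exactly $1$.  Unless $w=1$, some reflection makes
the change negative.  Hence $\lr=2\delta+\eps$, and it remains only to
observe that $\delta=d$ and $\eps=e$.  Theorem~\ref{main:fact} then
amounts to saying that the minimum defining $\delta(w)$ is attained
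in the coroot lattice.

\subsection*{Structure}
Section~\ref{sec:move} fixes notation, credits earlier work, lists the
textbook facts that we assume and proves a lemma on move-sets.
Section~\ref{sec:mains} proves the two theorems.
Section~\ref{sec:remarks} comments on the scope of the argument.

\section{Move-sets in affine Coxeter groups}\label{sec:move}

\subsection{Affine Coxeter groups}

Our groups are those of \cite{LMPS19}, with an origin fixed once and
for all.

\begin{defn}[Mirrors and alcoves]\label{def:affine}
  Let $\Phi$ be a crystallographic root system, possibly reducible,
  that spans a euclidean vector space $V$.  The \emph{mirrors} are the
  hyperplanes $\{x\in V\mid\langle x,\alpha\rangle=j\}$ with
  $\alpha\in\Phi$ and $j\in\Z$.  The orthogonal reflection in such a
  mirror is said to have \emph{root} $\alpha$, and it moves every
  point by a multiple of $\alpha$.  These reflections form the set $R$
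  and generate the \emph{affine Coxeter group} $W$.  The connected
  components of the complement of the mirrors are the \emph{alcoves}.
  The \emph{coroots} $2\alpha/\langle\alpha,\alpha\rangle$ form a
  crystallographic root system $\Phi^\vee$, whose $\Z$-span is the
  \emph{coroot lattice} $L$.
\end{defn}

\begin{rem}[Textbook facts]\label{rem:facts}
  Apart from linear algebra, we assume only the following.  The third
  fact is needed only for Theorem~\ref{main:fact}.
  \begin{enumerate}[label=(F\arabic*)]
  \item\label{F:semi} The elements of $W$ are the maps
    $x\mapsto v(x)+\lambda$, where $\lambda\in L$ and $v$ is in the
    Weyl group $W_0$ of $\Phi$ \cite[\S4.2]{Hum90}.  In particular,
    $W$ contains the linear part $p(w)$ of each of its elements, and
    the translation $t_\lambda$ for each $\lambda\in L$.
  \item\label{F:free} The group $W$ permutes the alcoves, and only the
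    identity maps an alcove to itself
    \cite[Ch.~V, \S3.2, Theorem~1]{Bou68}, \cite[\S4.5]{Hum90}.
  \item\label{F:simple} For any lexicographic order on $V$, there is a
    basis $\Delta$ of $V$, made of positive coroots, such that every
    positive coroot is a nonnegative integer combination of $\Delta$
    \cite[\S\S1.3, 2.9]{Hum90}.
  \end{enumerate}
\end{rem}

\begin{rem}[Earlier work]\label{rem:prior}
  McCammond and Petersen proved Theorem~\ref{main:dim} for
  translations \cite[Proposition~4.3]{MP11}.  For the affine symmetric
  group, Wegener has recently given another proof, whose lower bound
  comes from Hurwitz's theorem on transitive factorizations
  \cite[\S5]{Weg26}.

  Several of our ingredients are borrowed, although each is proved
  below.  Lemma~\ref{lem:nested} is due to Brady and McCammond
  \cite[Proposition~6.2]{BM15}.  We follow their argument, but get the
  parity from a determinant instead of from Scherk's theorem.  In
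  Proposition~\ref{prop:upper}, the first case is adapted from the
  upper bound in \cite[\S2.1]{LMPS19}, and the second is the classical
  idea behind Carter's lemma.  The weight of a vector is its ``real
  dimension'' in \cite[Definition~3.1]{MP11}, and the equality
  $\delta=d$ is close to the description of $d$ in a quotient space in
  \cite[\S1.5]{LMPS19}.  For translations, Lemma~\ref{lem:integral} is
  part of \cite[Theorem~3.7]{MP11}, and the way we choose simple roots
  is standard; compare \cite[Ch.~VI, \S1.7]{Bou68}.  What this note
  adds is the organization of the whole proof as one induction on
  $2\delta+\eps$, and the deduction of Theorem~\ref{main:fact} from
  Lemma~\ref{lem:integral}.
\end{rem}

\subsection{Two statistics}

We now define the numbers on which the induction runs.

\begin{defn}[Move-sets and dimension]\label{def:move}
  The \emph{move-set} of $w\in W$ is
  \[
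    \mov(w)=\{w(x)-x\mid x\in V\}=w(0)+\mov(p(w)).
  \]
  It is an affine subspace, because $\mov(p(w))$ is the image of the
  linear map $p(w)-1$.  A \emph{root space} is a linear subspace
  spanned by roots, and $\dim(w)$ is the least dimension of a root
  space containing $\mov(w)$.
\end{defn}

\begin{defn}[Weight]\label{def:weight}
  The \emph{weight} $\wt(\nu)$ of a vector $\nu$ is the least number
  of roots whose real span contains $\nu$.  For $w\in W$, put
  \[
    \delta(w)=\min_{\nu\in\mov(w)}\wt(\nu),\qquad
    \eps(w)=\operatorname{rank}(p(w)-1),
  \]
  and $f(w)=2\delta(w)+\eps(w)$.
\end{defn}

\begin{rem}[First properties]\label{rem:basic}
  The affine subspace $\mov(w)$ has dimension $\eps(w)$.  We have
  $\delta(w)=0$ exactly when $0\in\mov(w)$, that is, when $w$ is
  elliptic.  In that case the set $\fix(w)$ of fixed points is a coset
  of $\ker(p(w)-1)$, so it has codimension $\eps(w)$.  Finally,
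  \begin{equation}\label{eq:det}
    \det p(w)=(-1)^{\eps(w)}.
  \end{equation}
  Indeed, the orthogonal map $p(w)$ has $\eps(w)$ eigenvalues other
  than $1$, counted with multiplicity, and those other than $-1$ come
  in conjugate pairs with product $1$.
\end{rem}

\begin{lem}[Nested move-sets]\label{lem:nested}
  Let $w\in W$ and let $r\in R$ have root $\alpha$.  Then
  $\mov(w)+\R\alpha$ and $\mov(rw)+\R\alpha$ are the same affine
  subspace $B$.  One of $\mov(w)$ and $\mov(rw)$ equals $B$, and the
  other has codimension $1$ in $B$.
\end{lem}

\begin{proof}
  For every $x$, the vectors $w(x)-x$ and $rw(x)-x$ differ by a
  multiple of $\alpha$.  This gives the first assertion, and so each
  move-set has codimension $0$ or $1$ in $B$.  Since
  $\det p(rw)=-\det p(w)$, the two codimensions are different
  by~\eqref{eq:det}.
\end{proof}

\section{Proofs of the theorems}\label{sec:mains}

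\subsection{Proof of Theorem~\ref{main:dim}}

We first show that $\lr=f$, and then identify $\delta$ with $d$ and
$\eps$ with $e$.

\begin{prop}[Lower bound]\label{prop:lower}
  For all $w\in W$ and $r\in R$ we have $f(rw)=f(w)\pm1$.
  Consequently $\lr(w)\geq f(w)$.
\end{prop}

\begin{proof}
  Let $\alpha$ be a root of $r$.  The first claim is symmetric in $w$
  and $rw$, so by Lemma~\ref{lem:nested} we may assume that
  \[
    \mov(rw)=\mov(w)+\R\alpha
    \quad\text{and}\quad
    \eps(rw)=\eps(w)+1.
  \]
  Adding a multiple of $\alpha$ changes the weight of a vector by at
  most $1$, so $\delta(rw)$ is $\delta(w)$ or $\delta(w)-1$.  Thus
  $f(rw)=f(w)\pm1$.  The bound follows because $f(1)=0$.
\end{proof}

\begin{prop}[Upper bound]\label{prop:upper}
  For each $w\neq1$ in $W$ there is an $r\in R$ with $f(rw)<f(w)$.
  Consequently $\lr(w)\leq f(w)$ for all $w\in W$.
\end{prop}

\begin{proof}
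  Suppose first that $k=\delta(w)$ is positive.  Choose roots
  $\alpha_i$ and a vector $\nu=c_1\alpha_1+\dots+c_k\alpha_k$ in
  $\mov(w)$, and let $r\in R$ have root $\alpha_k$.  The vector
  $\nu-c_k\alpha_k$ lies in $B=\mov(w)+\R\alpha_k$.  Its weight is
  less than $k$, so it does not lie in $\mov(w)$.
  Lemma~\ref{lem:nested} now gives $\mov(rw)=B$ and
  $\eps(rw)=\eps(w)+1$.  Hence $\delta(rw)\leq k-1$ and $f(rw)<f(w)$.

  Suppose next that $\delta(w)=0$, so that $\fix(w)$ is nonempty.  By
  \ref{F:free}, $w$ fixes no point of an alcove, so the mirrors cover
  $\fix(w)$.  A real affine space is not a countable union of proper
  affine subspaces, so a single mirror contains $\fix(w)$.  If $r$ is
  the reflection in that mirror, then $\fix(rw)\supseteq\fix(w)$.
  Thus $\delta(rw)=0$ and $\eps(rw)\leq\eps(w)$.  The inequality is
  strict by Lemma~\ref{lem:nested}, so again $f(rw)<f(w)$.

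  Since $f$ takes nonnegative integer values, repeating this step
  reaches the identity after at most $f(w)$ reflections.
\end{proof}

\begin{prop}[The statistics agree]\label{prop:agree}
  For each $w\in W$, the subspace $U=\mov(p(w))$ is a root space,
  $e(w)=\eps(w)$, and $d(w)=\delta(w)$.
\end{prop}

\begin{proof}
  Write $\eps=\eps(w)=\dim U$.  The element $p(w)$ fixes the origin,
  so by Proposition~\ref{prop:upper} it is a product of at most $\eps$
  reflections.  The span of their roots contains $U$, and therefore
  equals $U$.  So $U$ is a root space and $e(w)=\eps$.

  A linear subspace containing $\mov(w)=w(0)+U$ contains $U$.  A root
  space containing $U$ is obtained from $U$ by adjoining roots, one
  for each extra dimension.  Thus $d(w)=\dim(w)-\eps$ is the least
  number of roots whose span $N$ satisfies $w(0)\in U+N$.  This
  condition says that $N$ meets $w(0)+U$, so the least number is
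  $\delta(w)$.
\end{proof}

The three propositions give $\lr=2\delta+\eps=2d+e$, which is
Theorem~\ref{main:dim}.\qed

\subsection{Proof of Theorem~\ref{main:fact}}

The only further ingredient is a vector of least weight in $\mov(w)$
by which $W$ can translate.

\begin{lem}[Integral minimizers]\label{lem:integral}
  For each $w\in W$ there is a vector $\mu\in\mov(w)\cap L$ with
  $\wt(\mu)=d(w)$.
\end{lem}

\begin{proof}
  Let $U=\mov(p(w))$, and let $M$ be a root space of dimension
  $\dim(w)$ containing $\mov(w)$.  By Proposition~\ref{prop:agree},
  $U$ is a root space of codimension $d(w)$ in $M$.  Choose an ordered
  basis of $V$ in which $U$ and $M$ are spanned by initial segments.
  Call a nonzero vector positive if its last nonzero coordinate is
  positive, and take $\Delta$ as in \ref{F:simple}.

  A sum of positive vectors lies in $U$ only if every summand does.
  Since $U$ is spanned by positive coroots, $\Delta\cap U$ is a basis
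  of $U$.  In the same way, $\Delta\cap M$ is a basis of $M$.  The
  vector $w(0)$ lies in $L\cap M$, so it is an integer combination of
  $\Delta\cap M$.  Delete the terms that lie in $U$.  What remains is
  a vector $\mu\in L$ that belongs to $w(0)+U=\mov(w)$ and involves
  only the $d(w)$ elements of $\Delta$ in $M\setminus U$.  Thus
  $\wt(\mu)\leq d(w)$, and equality holds because $d(w)=\delta(w)$.
\end{proof}

Take $\mu$ as in the lemma and put $u=t_{-\mu}w$.  Both $t_\mu$ and
$u$ lie in $W$ by \ref{F:semi}.  Since $\mov(t_\mu)=\{\mu\}$, we have
$\lr(t_\mu)=f(t_\mu)=2\wt(\mu)=2d(w)$.  Since $\mov(u)=\mov(w)-\mu$
contains $0$, the element $u$ is elliptic and
$\lr(u)=f(u)=\eps(w)=e(w)$.  This proves Theorem~\ref{main:fact}.\qed

\begin{example}[A glide reflection]\label{ex:glide}
  Let $\Phi$ be the root system of type $B_2$ consisting of
  $(\pm1,0)$, $(0,\pm1)$ and $(\pm1,\pm1)$, so that $L$ is the set of
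  integer vectors with even coordinate sum.  The move-set of
  $w(a,b)=(1-a,\,b+3)$ is the line $b=3$.  Hence
  $\eps(w)=\delta(w)=1$ and $\lr(w)=3$.  The obvious lattice vector
  $w(0)=(1,3)$ on this line has weight $2$, while the shortest vector
  $(0,3)$ has weight $1$ but is not in $L$.  The vector $\mu=(3,3)$
  satisfies Lemma~\ref{lem:integral}, and $w=t_\mu u$ where $u$ is the
  reflection in the mirror $a=-1$.
\end{example}

\section{Further remarks}\label{sec:remarks}

\subsection{Other reflection groups}

The proof that $\lr=2\delta+\eps$ works in any group generated by
euclidean reflections, provided that the fixed space of each
nontrivial elliptic element lies in a mirror.  For a finite real
reflection group we have $\delta=0$, and the result is Carter's lemma.
For the full isometry group of $V$, every nonzero vector counts as a
root, so $\delta$ is $0$ on elliptic elements and $1$ on all others.
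The result is then the euclidean form of Scherk's theorem
\cite[Theorem~5.7]{BM15}.

\subsection{Hurwitz orbits}

The proof of Theorem~\ref{main:fact} in \cite{LMPS19} shows something
beyond its statement: a factorization of the required kind can be
reached by Hurwitz moves from any minimal reflection factorization of
$w$.  Our argument constructs $t_\mu$ and $u$ directly and does not
recover this information about orbits.

\end{document}
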